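\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}

\renewcommand{\c}[0]{{\mathbb C}}
\renewcommand{\o}[0]{{\mathcal O}}
\newcommand{\z}[0]{{\mathbb Z}}
\newcommand{\p}[0]{{\mathbb P}}
\newcommand{\f}[0]{{\mathbb F}}
\newcommand{\q}[0]{{\mathbb Q}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\pic}[0]{\operatorname{Pic}}
\newcommand{\cl}[0]{\operatorname{Cl}}
\newcommand{\br}[0]{\operatorname{Br}}
\newcommand{\spec}[0]{\operatorname{Spec}}
\newcommand{\ord}[0]{\operatorname{ord}}
\newcommand{\tors}[0]{\operatorname{tors}}

\begin{document}

\title{Torsion in the links of log terminal 3-fold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The link of an isolated singularity $0\in X$ of a complex 3--fold is a
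compact oriented 5--manifold $L$. Since $L$ is a boundary, the linking form
and \cite{lmp} give that
$$
\tors H_2(L,\z)\cong A+A
$$
for a finite abelian group $A=A(X)$.

Suppose that $X$ has a good $\c^*$-action. Then $X\setminus\{0\}$ is a
Seifert $\c^*$-bundle over an orbifold $(S,\Delta=\sum(1-\frac1{m_i})D_i)$.
The singularity is log terminal iff $(S,\Delta)$ is a
{\it log Del Pezzo surface}, that is, a klt pair with $-(K_S+\Delta)$ ample.
For any smooth Seifert bundle $L\to (S,\Delta)$ with $H_1(L,\z)=0$, Koll\'ar
\cite[5.7]{em5} proved the formula
$$
\tors H_2(L,\z)\cong \textstyle{\sum} (\z/m_i)^{2g(D_i)}.
\eqno{(*)}
$$
Ampleness leaves little room for curves of positive genus in $\Delta$,
and this gives a short list.

\begin{thm}\label{old.thm} \cite[1.4]{em5}
Let $0\in X$ be an isolated log terminal 3--fold singularity with a good
$\c^*$-action and $H_1(L,\z)=0$. Then $A(X)$ is one of
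$$
\z/m,\quad (\z/2)^n,\quad (\z/3)^2,\quad (\z/3)^3,\quad (\z/3)^4,\quad
(\z/4)^2,\quad (\z/5)^2.
$$
\end{thm}

\begin{say}[Koll\'ar's problem]
A log terminal singularity need not have a $\c^*$-action. Koll\'ar asked
whether the restrictions of (\ref{old.thm}) hold without one; this is
Problem 87.2 in the arXiv version of \cite{em5}. We show that they do not,
and we find the exact set of primes at which they fail.
\end{say}

There are several infinite series of counterexamples.

\begin{thm}\label{exmp.thm}
Let $m\geq 1$, $n\geq 0$ and let $G$ be one of the groups
$$
\z/3,\quad \z/4,\quad \z/5,\quad \z/6,\quad (\z/3)^2,\quad \z/2+\z/4.
$$
Each of the following is $A(X)$ for an isolated canonical hypersurface
singularity $0\in X\subset \c^4$. (The link is then simply connected.)
\begin{enumerate}
\item $G$, and here $X$ can be chosen terminal,
\item $\z/m+G$,
\item $\z/m+(\z/2)^n$,
\item $G+(\z/2)^n$ and $G+\z/4+(\z/2)^n$,
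\item $(\z/4)^3$, with equation $y^2=x^3+x(z^7+t^7)+t^{11}$.
\end{enumerate}
\end{thm}

In particular, there is a terminal singularity whose link has
$H_2(L,\z)=(\z/2)^2+(\z/4)^2$. If a simply connected rational homology
5--sphere has a fixed point free circle action, then each primary part of
its $H_2$ is of the form $(\z/p^a)^k$ \cite{circle}. Thus this link has no
such action. It carries no Sasakian structure, positive or not, and it is
not homeomorphic to the link of any singularity with a good $\c^*$-action.

One feature of the list in (\ref{old.thm}) does persist: the group $A$ is
cyclic up to a part of bounded exponent. For this we need no assumption
on $H_1(L,\z)$.

\begin{thm}\label{main.thm}
There is a number $N=2^a3^b5^c$ such that $N\cdot A(X)$ is cyclic for every
isolated log terminal 3--fold singularity $0\in X$.
\end{thm}

For instance, no 5--manifold with $H_2=(\z/7)^4$ is the link of a log
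terminal singularity. On the other hand, $\z/4+\z/2$, $\z/9+\z/3$ and
$\z/25+\z/5$ occur in (\ref{exmp.thm}) and not in (\ref{old.thm}). So the
problem has the following answer.

\begin{cor}\label{main.cor}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item The $p$-primary part of $A(X)$ is on the list of (\ref{old.thm}) for
every isolated log terminal 3--fold singularity with $H_1(L,\z)=0$.
\item $p\geq 7$. \qed
\end{enumerate}
\end{cor}

By (\ref{exmp.thm}.2), $N$ has to be a multiple of $60$. The proof gives an
explicit but much larger value. We do not determine the smallest $N$, and we
do not claim that (\ref{old.thm}) and (\ref{exmp.thm}) exhaust the possible
groups.

\begin{say}[The method and earlier work]
We follow the approach of \cite{pos5}. There the torsion of a Seifert bundle
is traced to two sources, the branch curves and the first homology of the
smooth locus of $S$. Both are bounded by passing to a minimal model,
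equivariantly in the second case. We apply this to the log Del Pezzo surface
extracted from $X$ by a plt blow up \cite{pro, xu, lx}. The resulting Seifert
bundle is singular along some orbits, and $L$ is obtained from it by inserting
mapping tori of Milnor fibers, much as in \cite{siersma}. These pieces create
all the new groups. To control their interaction with the rest of $L$, we
replace $(*)$ by a computation of a Brauer group, in which cycles of
rational branch curves count as curves of genus 1. The same configurations
appear as ramification curves of Del Pezzo orders \cite{ck}.

The fundamental group of a log terminal link is known to be finite
\cite{tx, braun}. We know of no earlier restriction on $H_2(L,\z)$ valid for
all log terminal singularities. Links of $cA$ and $cD$ points are studied in
\cite{ik}. The lattice quotients in (\ref{e8.say}) are known from the
arithmetic of Del Pezzo surfaces \cite{urabe}, and the six groups $G$ are the
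fundamental groups in the first six lines of \cite[Table 2]{pos5}.
\end{say}

\section{Reduction to Seifert bundles}

Homology and cohomology have integer coefficients unless others are shown.
For an automorphism $w$ of an abelian group $Q$ we write $Q^w$ for the
invariants and $Q_w:=Q/(1-w)Q$.

\begin{say}[Degeneration to a cone]\label{degen.say}
Let $0\in X$ be an isolated log terminal 3--fold singularity. We may assume
that $X$ is affine and that a multiple of $K_X$ is trivial. By \cite{pro, xu}
there is a projective birational morphism $Y\to X$, an isomorphism away from
$0$, whose exceptional set is a prime divisor $S$ such that $(Y,S)$ is plt and
$-S$ is ample. Let ${\mathfrak a}_k\subset \o_X$ be the ideal of functions of
order $\geq k$ along $S$, and set
$$
{\mathcal X}:=\spec \textstyle{\sum_{k\in\z}}\,{\mathfrak a}_k s^{-k}.
$$
The following properties are in \cite[Sec.2.4]{lx}.
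\begin{enumerate}
\item $s:{\mathcal X}\to \c$ is flat, it has weight $-1$ for the natural
$\c^*$-action, and $X_s\cong X$ for $s\neq 0$.
\item The central fiber $X_0$ is log terminal with a good $\c^*$-action, and
$X_0\setminus\{0\}$ is a Seifert $\c^*$-bundle over a log Del Pezzo surface
$(S,\Delta)$.
\end{enumerate}
Since $X_0$ is a prime principal divisor, a multiple of $K_{\mathcal X}$ is
trivial as well.

Outside the origin, $X_0$ is singular along finitely many orbits. Near one of
them, with stabilizer $\mu_r$, we can write
${\mathcal X}=(\c^*\times {\mathcal V})/\mu_r$. Here the slice
$s:{\mathcal V}\to \c$ is a $\mu_r$-equivariant $\q$-Gorenstein smoothing of a
2--dimensional quotient singularity $V_0$.

Embed ${\mathcal X}$ equivariantly into $\c^n\times\c$, with positive weights
on $\c^n$. For $0<\epsilon\ll 1$, the intersection of $X_\epsilon$ with the
unit sphere is the link $L$. Letting $\epsilon\to 0$ we get a decomposition
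$$
L=L^0\cup \textstyle{\bigcup_j} N_j.
\eqno{(\ref{degen.say}.3)}
$$
The piece $L^0$ is the link of $X_0$ minus small invariant neighborhoods of
its singular circles. It is homotopy equivalent to the smooth locus $U$ of
$X_0\setminus\{0\}$. Each singular orbit contributes a piece
$$
N_j=\{v\in{\mathcal V}: |s(v)|=\epsilon\}/\mu_r.
$$
It fibers over a circle, and the fiber is the Milnor fiber $F_j$ of
${\mathcal V}\to\c$. We set $Q_j:=H_2(F_j)$, write $P_j\supset Q_j$ for the
dual lattice, and denote the monodromy by $w_j$.
\end{say}

\begin{say}[Homology of the local pieces]\label{wang.say}
Drop the index $j$. Since $\partial F$ is a rational homology sphere, the Wang
sequences give
$$
H_2(\partial N)=H_1(\partial F)^w\qtq{and}
0\to Q_w\to H_2(N)\to H_1(F)^w\to 0.
$$
In particular $H_2(\partial N)$ is finite. If $\xi\in H_2(F,\partial F)$ has
$w$-invariant boundary, then $(1-w)\xi\in Q$, and
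$$
\partial\xi\in H_2(\partial N)\qtq{maps to} \pm(1-w)\xi\in Q_w.
\eqno{(\ref{wang.say}.1)}
$$
Note also that $H_2(F,\partial F)\to P$ is onto, so $P/Q$ is a subquotient of
$H_1(\partial F)$.
\end{say}

\begin{lem}\label{local.lem}
The image of $H_2(\partial N_j)\to H_2(N_j)$ contains $360\cdot \tors H_2(N_j)$.
\end{lem}

Proof. By \cite[Sec.3]{ksb}, $V_0$ is a Du Val singularity of type $D$ or $E$,
or it is $\c^2/\frac1{dn^2}(1,dna-1)$. In the last case $Q$ is the root
lattice $A_{d-1}\subset \z^d$ and $H_1(F)=\z/n$.

For $D_k$ with $k\geq 5$, $w$ is a signed permutation of $\z^k\supset Q$. The
torsion of $(\z^k)_w$ is killed by $2$, so the torsion of $Q_w$ is killed by $4$.

For $D_4,E_6,E_7,E_8$, the group $\tors Q_w$ is killed by the order of $w$,
which divides $7\cdot 360$. We have to exclude 7--torsion for $E_7$ and $E_8$.
These contain $A_7$ and $A_8$ with index $2$ and $3$. By Sylow's theorem we may
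assume that the 7--part $w'$ of $w$ lies in the Weyl group of this sublattice.
Then $Q\otimes\z_{(7)}$ is a direct summand of a permutation module for $w'$.
So $Q_{w'}\otimes\z_{(7)}$ is torsion free, and so is its direct summand
$Q_w\otimes\z_{(7)}$.

In the cyclic case, a generator of $\mu_r$ either fixes or interchanges the two
characters of the local fundamental group on $\c^2$. Thus $w$ acts on
$H_1(\partial F)=\z/dn^2$ as $1$ or as $dna-1$.

If it acts as $1$, then $H_2(\partial N)\to H_1(F)$ is onto. Moreover, $w$ is
trivial on $P/Q$, hence it is a permutation of $\z^d$. Since $(\z^d)_w$ is free,
$\tors Q_w$ is generated by $(1-w)\z^d=(1-w)P$. By (\ref{wang.say}.1), all of
$\tors H_2(N)$ comes from the boundary.

Otherwise $w$ acts as $-1$ on $H_1(F)$ and on $P/Q$, so $-w$ is a permutation.
Then $Q_w\subset (\z^d)_w$, and both $\tors Q_w$ and $H_1(F)^w$ are killed by
$2$.\qed
\medskip

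Set $T:=\tors H_2(L)$, and identify it with $\tors H^3(L)$ by Poincar\'e
duality. We use three subgroups of $T$:
$$
\begin{array}{lcl}
I&:=&\mbox{the image of } \sum_j H_2(\partial N_j),\\
J&:=&\mbox{the image of } \tors H_2(L^0),\\
K&:=&\mbox{the kernel of } T\to H^3(L^0).
\end{array}
$$

\begin{prop}\label{top.prop}
With this notation,
\begin{enumerate}
\item $K$ is the cokernel of the composite
$$
H^2(L^0)\to \textstyle{\sum_j} H^2(\partial N_j)=
\textstyle{\sum_j} H_2(\partial N_j)\to \textstyle{\sum_j} \tors H_2(N_j),
$$
\item $360K\subset I\subset J$, and
\item $J$ is dual to $T/K$.
\end{enumerate}
\end{prop}

Proof. By excision and duality, $H^3(L,L^0)=\sum_j H_2(N_j)$. So we have an
exact sequence
$$
H^2(L^0)\to \textstyle{\sum_j} H_2(N_j)\to H^3(L)\to H^3(L^0).
$$
The first map factors through the finite group $\sum_j H^2(\partial N_j)$.
This gives (1), and (2) follows from (\ref{local.lem}).

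The groups $\tors H_2$ and $\tors H^3$ of a finite complex are dual to each
other, functorially. Hence $K$ is the annihilator of $J$, which is (3).\qed
\medskip

Thus $T$ is controlled by $\tors H^3(U)$, which depends only on the Seifert
bundle.

\section{Branch curves of high multiplicity}

In this section $(S,\Delta)$ is any log Del Pezzo surface. Then $S$ is rational
with quotient singularities, and we denote its smooth locus by $S^0$. Let
$g:S'\to S$ be the minimal resolution and write
$$
K_{S'}+\Delta'=g^*(K_S+\Delta).
$$
The divisor $\Delta'$ is effective. Let $C\subset S'$ be the union of the curves
whose coefficient in $\Delta'$ is $\geq \frac67$. A plane curve singularity other
than a node has log canonical threshold $\leq \frac56$, so $C$ is a nodal curve.

The next lemma extends the genus bound of \cite[6.8]{em5} to reducible curves.

\begin{lem}\label{genus.lem} $h^1(C,\o_C)\leq 1$.
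\end{lem}

Proof. Choose $\Theta\geq \Delta'$ such that $(S',\Theta)$ is klt and
$K_{S'}+\Theta\equiv 0$. Let $S'\to S^m$ be a minimal model, and let $C^m$ and
$\Theta^m\geq \frac67C^m$ be the images of $C$ and $\Theta$. Since $S'$ is rational,
$$
h^1(C,\o_C)=h^0(S',K_{S'}+C)\leq h^0(S^m,K_{S^m}+C^m).
$$
If $S^m=\p^2$ then $\deg C^m\leq 3$ and we are done.

Otherwise $S^m=\f_n$, with fiber $F$ and a section $E$ such that $E^2=-n$. Write
$C^m\sim aE+bF$. From $(\Theta^m\cdot F)=2$ we get $a\leq 2$. Thus
$h^0(K_{S^m}+C^m)\geq 2$ would force $a=2$ and $b\geq n+3$.

Assume that $E\subset C^m$, and let $\theta<1$ be its coefficient in $\Theta^m$.
Then $(C^m-E)\cdot E=b-n\geq 3$, and we get the contradiction
$$
0=(K_{S^m}+\Theta^m)\cdot E=-2+(1-\theta)n+(\Theta^m-\theta E)\cdot E
\geq -2+\tfrac{18}7.
$$
If $E\not\subset C^m$ then $b\geq 2n$. Intersecting $\Theta^m$ with the nef class
$E+nF$ gives $\frac67b\leq n+2$. Now $b\geq n+3$ implies $n\geq 4$, while
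$b\geq 2n$ implies $n\leq 2$.\qed
\medskip

If $h^1(C,\o_C)=1$ then $C$ contains a unique subcurve $Z$ which is either a
smooth elliptic curve or a cycle of rational curves (possibly with a single
component). We call $Z$ the {\it core} of $(S,\Delta)$.

\begin{say}[Equivariant minimal models]\label{gmin.say}
If a finite group $\Gamma$ acts on $S$, there is an equivariant birational
morphism $S'\to S^m$ onto a smooth surface which is either an equivariant conic
bundle over $\p^1$, or a Del Pezzo surface of $\Gamma$-Picard number $1$.

In the second case $\Gamma$ acts on $\pic S^m$ through a Weyl group whose exponent
divides $7\cdot 360$. The prime $7$ divides its order only in degrees $1$ and $2$,
and only once. An element of order $7$ then has invariants of rank $\geq 2$. Hence
if $\Gamma$ is a $p$-group with $p\geq 7$, it acts trivially on $\pic S^m$, and
$S^m=\p^2$.
\end{say}

\begin{lem}\label{free.lem}
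Let $\Gamma$ be a finite cyclic group which acts on $(S,\Delta)$ and acts freely
on its core $Z$. Then $|\Gamma|$ divides $360$.
\end{lem}

Proof. Take $S^m$ as in (\ref{gmin.say}). Let $H$ be the pull back to $S'$ of a
fiber in the first case, and of $-K_{S^m}$ in the second. The curves orthogonal
to $H$ form trees of smooth rational curves, so $(H\cdot Z)>0$. Since $H$ and
$-(K_{S'}+\Delta')$ are nef,
$$
\tfrac67 (H\cdot Z)\leq (H\cdot\Delta')\leq -(H\cdot K_{S'}).
$$
Thus $(H\cdot Z)\leq 2$ in the first case and $(H\cdot Z)\leq 10$ in the second.

As $\Gamma$ is cyclic, the invariant line bundle $\o(H)$ can be linearized. Its
restriction to $Z$ descends to $Z/\Gamma$, so $|\Gamma|$ divides $(H\cdot Z)$. It
remains to exclude $|\Gamma|=7$. In that case $(H\cdot Z)=7$ and $S^m=\p^2$, but
then $H$ is divisible by $3$.\qed
\medskip

The group $H^1(S^0,\q/\z)\cong\tors\cl(S)$ is finite. Its subgroups correspond to
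abelian covers $\tilde S\to S$ which are \'etale over $S^0$. With the pull back of
$\Delta$, each such cover is again a log Del Pezzo surface. When $S$ has cyclic
singularities, a sharp form of the next lemma is proved in \cite{pos5}, and we use
the same fixed point argument.

\begin{lem}\label{class.lem} The group $4320\cdot H^1(S^0,\q/\z)$ is cyclic.
\end{lem}

Proof. Fix a prime $p$. Let $\tilde S\to S$ be the cover given by the $p$-primary
part, and let $\Gamma$ be its Galois group. Apply (\ref{gmin.say}) to $\tilde S$.
Recall that if a finite abelian group $\Gamma$ acts on $\p^{n-1}$, then $n\Gamma$
lifts to commuting matrices and so has a fixed point.

For a conic bundle, $2\Gamma$ preserves a fiber and $4\Gamma$ fixes a point on it.
For a Del Pezzo surface, $360\Gamma$ acts trivially on the Picard group. So its
action descends to $\p^2$, or the surface is $\p^1\times\p^1$ and both rulings are
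preserved. In all cases $2160\Gamma$ has a fixed point on a smooth birational model,
hence also on $\tilde S$ \cite[A.2]{ry}.

The stabilizer of a point of $\tilde S$ is a quotient of the first homology of the
link of a quotient singularity. By \cite{bri68}, that group is $\z/k$ or
$\z/k+\z/2$. Thus $4320\Gamma$ is cyclic.\qed

\section{The Brauer group}

We return to the Seifert bundle $X_0\setminus\{0\}\to (S,\Delta)$ and its smooth
locus $U$. We identify the roots of unity with $\q/\z$ and set $k:=\c(S)$. The
residue of $\alpha\in\br k$ along a curve $D$ is denoted by
$\partial_D\alpha\in H^1(\c(D),\q/\z)$.

\begin{say}[Residues on $U$]\label{res.say}
Let $\tau$ be a homogeneous rational function of degree $1$ on $X_0$. The generic
fiber of $U\to S$ is $\spec k[\tau,\tau^{-1}]$, so
$$
\br U\subset \br k[\tau,\tau^{-1}]=\br k+H^1(k,\q/\z).
$$
Accordingly we write a class $\gamma\in\br U$ as $\alpha+(\chi,\tau)$.

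Let $D\subset S$ be a curve with coefficient $1-\frac1m$ in $\Delta$, where $m\geq1$,
and let $x$ be a uniformizer along $D$. The divisor of $U$ over $D$ has a valuation
$v$ such that $v|_k=m\ord_D$ and $b:=v(\tau)$ is prime to $m$. Its residue field is
$\c(D)(u)$, where $u=\tau^m/x^b$. If $\chi$ is given by the $n$th root of
$x^i\phi$, where $\phi$ is a unit along $D$, then the residue of $(\chi,\tau)$ is
given by the $n$th root of $\phi^bu^{-i}$. The residue of $\alpha$ is
$m\,\partial_D\alpha$. Since $\gamma$ is unramified on $U$, we see that $n$ divides
$i$ for every $D$. Therefore
$$
\chi\in H^1(S^0,\q/\z)\qtq{and} m\,\partial_D\alpha+b\,\chi|_D=0.
\eqno{(\ref{res.say}.1)}
$$
Let $B_0\subset \br U$ be the subgroup of classes with $\chi=0$. We also view it as
a subgroup of $\br k$.
\end{say}

\begin{say}[Residues on $S'$]\label{am.say}
Since $S'$ is a smooth rational surface, by \cite{am} there is an exact sequence
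$$
0\to \br k\to \textstyle{\sum_{D\subset S'}}H^1(\c(D),\q/\z)\to
\textstyle{\sum_{x\in S'}}\q/\z.
$$
The last map adds up the local monodromies at $x$. In particular, if $D$ is smooth,
then every branch point of the cover $\partial_D\alpha$ lies on another curve along
which $\alpha$ ramifies.

Suppose that $\alpha$ ramifies only along a nodal curve. The local monodromies at
the nodes then form a 1--cycle on its dual graph. If this cycle is zero, the
residues are \'etale covers of the normalized components. Applied to the exceptional
curves of $g$, and to $C$, this gives the following.
\begin{enumerate}
\item A class which is unramified on $S^0$ is zero.
\item If there is no core then $\br(S'\setminus C)=0$.
\item If the core $Z$ is a cycle then $\br(S'\setminus C)\subset\q/\z$. A class of
order $n$ has a residue of order $n$ along every component of $Z$.
\item If $Z$ is elliptic then
$\br(S'\setminus C)=\br(S'\setminus Z)\subset H^1(Z,\q/\z)$.
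\end{enumerate}

By (1) and (\ref{res.say}.1), $B_0$ is killed by $\prod m_i$. So $\br U$ has finite
exponent. The Kummer sequence now shows that
$$
\br U=\tors H^3(U)\qtq{and} \cl(X_0)\to H^2(U)\ \mbox{ is onto.}
\eqno{(\ref{am.say}.5)}
$$
\end{say}

\begin{lem}\label{sixty.lem} $60B_0\subset \br(S'\setminus C)$.
\end{lem}

Proof. Take $\alpha\in 60B_0$. By (\ref{res.say}.1), it is unramified along every
curve of $S$ with $m\leq 6$. Assume that it ramifies along a curve of $S'$ which is
not in $C$. Let $\theta<\frac67$ be the smallest coefficient in $\Delta'$ of a
ramification curve. Every ramification curve $F$ with coefficient $\theta$ is
$g$-exceptional, so $F\cong\p^1$ and $F^2\leq -2$.

The cover $\partial_F\alpha$ has at least two branch points. They lie on other
ramification curves, with coefficients $\theta_1,\theta_2\geq\theta$. By adjunction,
$$
0=(K_{S'}+\Delta')\cdot F\geq -2+2(1-\theta)+\theta_1+\theta_2,
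$$
hence $\theta_1=\theta_2=\theta$. So each such $F$ meets the union of the others in
at least two points. This is impossible, since the exceptional curves form trees.\qed

\begin{prop}\label{br.prop}
Set $e:=60\cdot 4320\cdot 43200$. Then at least one of the following holds.
\begin{enumerate}
\item $e\br U$ is cyclic.
\item $e\br U$ is generated by 2 elements and maps to zero in every
$H^3(\partial N_j)$.
\end{enumerate}
\end{prop}

Proof. {\it Case 1.} Assume that there is an elliptic core $Z$. Take
$\chi\in H^1(S^0,\q/\z)$ and the corresponding cyclic cover $\tilde S\to S$. By
(\ref{genus.lem}), the genera of the components of the preimage of $g(Z)$ add up to
at most $1$. So there is only one component, and it is the core of $\tilde S$. By
the Hurwitz formula the Galois group acts freely on it. Thus $360\chi=0$ by
(\ref{free.lem}). Using (\ref{sixty.lem}) and (\ref{am.say}.4), we get
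$$
e\br U\subset 60B_0\subset \br(S'\setminus Z)\subset H^1(Z,\q/\z).
$$
In particular $e\br U$ has 2 generators.

Take $\alpha\in e\br U$ and let $R$ be the Henselization of $S$ at a point $q$. The
residue $\partial_Z\alpha$ is \'etale, so it becomes trivial over $R$. Hence $\alpha$
gives a class in $\br(S'\times_S\spec R)$, and this group is zero by
\cite[1.10]{cop}. So $\alpha$ dies in the function field of some \'etale neighborhood
$S_1$ of $q$. Since $U\times_SS_1$ is smooth, $\alpha$ is zero in its Brauer group.
If the $j$th singular orbit lies over $q$, then $\partial N_j$ lifts to
$U\times_SS_1$. This proves (2).
\medskip

{\it Case 2.} Assume that there is no elliptic core. Then $60B_0$ is cyclic by
(\ref{sixty.lem}) and (\ref{am.say}.2--3). To prove (1), we take a subgroup
$W\cong(\z/n)^2$ of $\br U$, with $n$ a prime power, and show that $n$ divides $e$.

By (\ref{class.lem}), the map $\gamma\mapsto 4320\chi$ has cyclic image. So its
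kernel on $W$ contains an element $\gamma_0$ of order $n$. The class
$60\cdot 4320\gamma_0\in 60B_0$ has order
$$
n_1:=n/\gcd(n,60\cdot 4320).
$$
We may assume that $n_1>1$. Then the core $Z$ exists and is a cycle. By
(\ref{am.say}.3) and (\ref{res.say}.1), $n_1$ divides the multiplicity $m$ of every
component $D$ of the curve $g(Z)$.

Let $W_1\cong(\z/n_1)^2$ be the $n_1$-torsion of $W$, and take
$\alpha+(\chi,\tau)\in W_1$. Both $\alpha$ and $\chi$ are killed by $n_1$, and $b$ is
prime to $m$. So (\ref{res.say}.1) gives $\chi|_D=0$. That is, each of these curves
$D$ splits completely in the cover $\tilde S\to S$ defined by $\chi$.

At most two curves with coefficient $\geq\frac67$ can pass through a point of a klt
surface pair. Hence the points of $\tilde S$ over $g(Z)$ have stabilizers of order
$\leq 2$, and the cover defined by $2\chi$ is \'etale near $g(Z)$. On its minimal
resolution, the preimage of $Z$ is a disjoint union of cycles on which the Galois
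group acts freely. By (\ref{genus.lem}) there is only one cycle, and then
$720\chi=0$ by (\ref{free.lem}).

Thus $720W_1\subset B_0$, and $43200W_1$ is cyclic. So $n_1$ divides $43200$, and
$n$ divides $e$.\qed

\begin{say}[Proof of (\ref{main.thm})]
Set $N:=360e^2$. By (\ref{am.say}.5), $T/K$ is a subgroup of $\br U$.

In case (\ref{br.prop}.1) the group $e(T/K)$ is cyclic. By (\ref{top.prop}.2--3), so
are $eJ$ and its subgroup $360eK$. Hence $NT$ has 2 generators.

In case (\ref{br.prop}.2) the group $e(T/K)$ has 2 generators. Moreover, $eT$
restricts to zero on every $\partial N_j$, so it pairs trivially with $I$. Thus
$eI=0$, and $360eK=0$ by (\ref{top.prop}.2). Again $NT$ has 2 generators.

Since $NT\cong NA+NA$, the group $NA$ is cyclic.\qed
\end{say}

\section{The main series}

\begin{say}[Open books]\label{book.say}
Let $t:X\to\c$ be a smoothing of an isolated surface singularity in $\c^3$. Let $F$
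be the Milnor fiber, $\Lambda:=H_2(F)$, and let $h$ be the monodromy. The link $L$ of
$X$ is an open book with page $F$, so $H_2(L)$ is the cokernel of the variation map
$H_2(F,\partial F)\to H_2(F)$. If the intersection form is nondegenerate, with dual
lattice $\Lambda^*$, this reads
$$
H_2(L)=\Lambda/(1-h)\Lambda^*.
\eqno{(\ref{book.say}.1)}
$$
\end{say}

\begin{say}[Smoothings of Du Val singularities]\label{arc.say}
Let $V_0$ be a Du Val singularity with root lattice $Q$ and Weyl group $W$. The
periods of a 2--form identify the base of its miniversal deformation with
$(Q\otimes\c)/W$. There is a simultaneous resolution over $Q\otimes\c$, and the
smooth fibers are those over the complement of the root hyperplanes \cite{bri70, loo}.

Let $\mu_r$ act on $V_0$, and choose the 2--form semi-invariant. A generator of
$\mu_r$ acts on $Q$ by a symmetry $\sigma$ of the Dynkin diagram, and on the base
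$Q\otimes\c$ by $\lambda\sigma$ for a scalar $\lambda$.

Given $w\in W\sigma$, choose a general vector $v_i$ in each eigenspace of
$\lambda w$. Choose large rational numbers $k_i$ such that the generator, which
rotates $s$ by $2\pi/r$, multiplies $s^{k_i}$ by the corresponding eigenvalue. Then
$$
s\mapsto \textstyle{\sum_i}\, s^{k_i}v_i
$$
defines a holomorphic $\mu_r$-equivariant arc in $(Q\otimes\c)/W$. No root vanishes
on all the $v_i$, so this arc is a smoothing of $V_0$. Its mapping torus $N$, formed
as in (\ref{degen.say}), has monodromy $w$. The arc can vanish at $s=0$ to as high an
order as we like, and the monodromy depends only on a finite jet of it.
\end{say}

\begin{say}[The terminal examples]\label{e8.say}
Let $Q$ be the $E_8$ lattice. It has the following root sublattices $Q'$ of rank 8;
compare \cite[Table 2]{pos5}.
$$
\begin{array}{c}
\begin{array}{c|cccccc}
Q' & A_8 & A_7+A_1 & 2A_4 & A_5+A_2+A_1 & 4A_2 & 2A_3+2A_1\\ \hline
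G=Q/Q' & \z/3 & \z/4 & \z/5 & \z/6 & (\z/3)^2 & \z/2+\z/4
\end{array}\\
\ \\
\mbox{Table 1}
\end{array}
$$
Let $w_G$ be a Coxeter element of $Q'$. By (\ref{arc.say}) with $r=1$, it is the
monodromy of a smoothing $X\to\c$ of the $E_8$ singularity. Then $X$ is an isolated
compound Du Val point, hence terminal. By (\ref{book.say}.1),
$Q_{w_G}=H_2(L)$.

The order of this group is $\det(1-w_G)$, which is the discriminant $|G|^2$ of $Q'$.
So $Q_{w_G}=A+A$ with $|A|=|G|$. Since $(1-w_G)Q\subset Q'$, it maps onto $G$. It is
also killed by the value at $1$ of the minimal polynomial of $w_G$, which is $3$ for
$4A_2$ and $4$ for $2A_3+2A_1$. In each of the six cases these facts leave only one
possibility:
$$
Q_{w_G}\cong G+G.
\eqno{(\ref{e8.say}.1)}
$$
This proves (\ref{exmp.thm}.1).
\end{say}

For the other series we reverse the degeneration (\ref{degen.say}). Let
$X_0=(f=0)\subset\c^4$ be weighted homogeneous of degree $d$. Assume that the sum of
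the weights exceeds $d$, and that $X_0\setminus\{0\}$ is singular only along finitely
many orbits, with Du Val transversal type. Then $X_0$ has rational singularities
\cite{flenner}, so it is canonical. Each singular orbit determines $Q_j,W_j,\sigma_j$
as in (\ref{arc.say}).

\begin{lem}\label{real.lem}
For any choice of $w_j\in W_j\sigma_j$ there is a polynomial $R$, all of whose terms
have degree $>d$, such that $X:=(f+R=0)$ has an isolated canonical singularity at the
origin and the monodromies in (\ref{degen.say}.3) are the $w_j$.
\end{lem}

Proof. Write $R=\sum_{k>0}R_k$ with $\deg R_k=d+k$. Take for ${\mathcal X}$ the
hypersurface $(f+\sum s^kR_k=0)$. On the slice to the $j$th orbit it induces an
equivariant arc in the base of the miniversal deformation. Changing $R_k$ does not
affect the Taylor coefficients of this arc of order $<k$. The $k$th coefficient moves
by the class of the change in the Tjurina algebra of the slice.

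For $k\gg 1$, by Serre vanishing, the polynomials of degree $d+k$ map onto the sum of
the relevant eigenspaces of these Tjurina algebras. So, by induction on $k$, we can
match the arcs of (\ref{arc.say}) to any finite order, for all $j$ at once. Then $X$
has an isolated singularity with the required monodromies. It is a deformation of
$X_0$, hence rational \cite{elkik}, and so canonical.\qed

\begin{say}[Computing the torsion]\label{comp.say}
Take $X$ as in (\ref{real.lem}). Its link $L$ is simply connected \cite{milnor}.

Resolving the Du Val singularities of $X_0\setminus\{0\}$ gives a smooth Seifert
bundle $L^{res}\supset L^0$. The Milnor fiber and the resolution of a Du Val
singularity are both simply connected, so $\pi_1(L^{res})=\pi_1(L)=1$. Thus $(*)$
applies to $L^{res}$. The new branch curves are rational and do not contribute.

Assume that no $w_j$ has eigenvalue $1$. Then $H_2(N_j)=(Q_j)_{w_j}$ is finite, and
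$1-w_j$ embeds $H_2(\partial N_j)=(P_j/Q_j)^{\sigma_j}$ into it. Here $P_j/Q_j$ is the
class group of the transversal singularity. Consider the restriction map
$$
\rho:\cl(X_0)\to \textstyle{\sum_j}(P_j/Q_j)^{\sigma_j}\subset
\textstyle{\sum_j}(Q_j)_{w_j}.
$$
By (\ref{top.prop}.1) and (\ref{am.say}.5),
$$
I=\Bigl(\textstyle{\sum_j}(P_j/Q_j)^{\sigma_j}\Bigr)/\operatorname{im}\rho\qtq{and}
K=\Bigl(\textstyle{\sum_j}(Q_j)_{w_j}\Bigr)/\operatorname{im}\rho.
\eqno{(\ref{comp.say}.1)}
$$
\medskip

{\it Claim \ref{comp.say}.2.} Assume in addition that all components of $\Delta$ are
rational and that $I$ is cyclic. Let $k_1,k_2,\dots$ be the invariant factors of $K$
in decreasing order. Then the invariant factors of $A$ are $k_1,k_3,k_5,\dots$
\medskip

Indeed, $H_2(L^{res})$ is torsion free by $(*)$. By the Mayer--Vietoris sequence,
$\tors H_2(L^0)$ comes from $\partial L^0$. Hence $J=I$, and $T/K$ is cyclic by
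(\ref{top.prop}.3). So the invariant factors $t_i$ of $T$ interlace with those of $K$,
that is, $t_{i+1}\mid k_i\mid t_i$. Since $t_{2i-1}=t_{2i}$, the claim follows.
\end{say}

\begin{say}[Signed permutations]\label{signed.say}
Let $Q\subset\z^r$ be the $D_r$ lattice, $r\geq 5$. Let $w$ be a signed permutation
with $c$ cycles, all negative, of lengths $\ell_1,\dots,\ell_c$. It lies in the Weyl
group iff $c$ is even. Since $\det(1-w)=2^c$ and $(\z^r)_w=(\z/2)^c$, there is an
exact sequence
$$
0\to \z/2\to Q_w\to (\z/2)^{c-1}\to 0.
$$
The kernel is generated by $\kappa=(1-w)v$, for any basis vector $v$. If $v_i$ is a
basis vector in the $i$th cycle, then $2v_i=(1-w)(1+w+\cdots+w^{\ell_i-1})v_i$. Hence
$2(v_i+v_j)=(\ell_i+\ell_j)\kappa$ in $Q_w$. We conclude the following.
\begin{enumerate}
\item $Q_w=(\z/2)^c$ if all the $\ell_i$ have the same parity, and
$Q_w=\z/4+(\z/2)^{c-2}$ otherwise.
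\item If $c$ is even then $Q/(1-w)P=(\z/2)^{c-2}$.
\end{enumerate}
\end{say}

In each of the next three paragraphs the sum of the weights is $d+1$.

\begin{say}[The $\z/m+G$ case]
Take
$$
X_0=\bigl(y^2=x^3+z^6+z^5t^m\bigr),\qquad
\operatorname{wt}(x,y,z,t)=(2m,3m,m,1).
$$
The only singular orbit is the $t$-axis, of type $E_8$. We have $\Delta=(1-\frac1m)D$,
where $D=(t=0)$ is elliptic. Choose the monodromy $w_G$.

The link of $E_8$ is a homology sphere, so the Mayer--Vietoris sequence gives
$$
H_2(L)=H_2(L^0)+Q_{w_G}\qtq{and} H_2(L^{res})=H_2(L^0)+Q.
$$
By $(*)$, $\tors H_2(L^0)=(\z/m)^2$. Now (\ref{e8.say}.1) proves (\ref{exmp.thm}.2).
\end{say}

\begin{say}[The $\z/m+(\z/2)^n$ case]
Set $r=n+2$ and take
$$
X_0=\bigl(y^2=x^2z(z+t^m)+z^{2r}\bigr),\qquad
\operatorname{wt}(x,y,z,t)=(mr-m,mr,m,1).
$$
The singular orbits are the $x$-axis, of type $A_{2m-1}$, and the $t$-axis, of type
$D_{2r+1}$. Both $\sigma_j$ are trivial. For the second, this holds since $t$ has
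weight $1$. For the first, if $m\geq 2$, the two tangent planes $y=\pm xz$ are not
interchanged along the axis. The only possible branch curve is $(t=0)$. It is rational,
being given by $(y/z)^2=x^2+z^{2r-2}$.

Project $X_0$ to the $(z,t)$-plane. The generic fiber is an affine conic, whose Picard
group is generated by a rational point. The fibers are irreducible and reduced outside
$z(z+t^m)=0$. Thus $\cl(X_0)$ is generated by
$$
E_1=(x=y-z^r=0),\quad E_2=(y=z=0),\quad E_3=(z+t^m=y-z^r=0).
$$
The divisors of $z$ and of $y-z^r$ give the relations
$$
2E_2\sim 0\qtq{and} 2E_1+E_2+E_3\sim 0.
$$
The smooth surface $E_2$ contains both axes, so it has order $2$ in both local class
groups. The divisor $E_1$ misses the first orbit. Since $E_3$ misses the second orbit,
$E_1$ generates the class group there. Hence $\operatorname{im}\rho\subset\z/2m+\z/4$
is generated by $(0,1)$ and $(m,2)$, and $I=\z/m$.

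Let $w_1$ be a Coxeter element, so that $(Q_1)_{w_1}=P_1/Q_1$. Let $w_2$ consist of
$2n+2$ negative cycles. Then $K=\z/m+(\z/2)^{2n}$ by (\ref{comp.say}.1) and
(\ref{signed.say}.2). Now (\ref{comp.say}.2) proves (\ref{exmp.thm}.3).
\end{say}

\begin{say}[The $G+(\z/2)^n$ and $G+\z/4+(\z/2)^n$ cases]
For $r\geq 5$ take
$$
X_0=\bigl(y^2=x^3+z^2tx^2+z^5t^{r-1}\bigr),
$$
with $\operatorname{wt}(x,y,z,t)=(4r-14,6r-21,2r-8,2)$. The singular orbits are the
$t$-axis, of type $E_8$, and the $z$-axis, of type $D_r$. The two short arms of the
$D_r$ diagram correspond to the two square roots of $z^5$. So they are interchanged
along the orbit, and $(P_2/Q_2)^{\sigma_2}=\z/2$.

The branch curves lie in the coordinate hyperplanes. Three of these sections are given
by binomials. The section $(y=0)$ is $\xi^3+\xi^2+v^{-1}=0$, where $\xi=x/z^2t$ and
$v=z/t^{r-4}$. Thus all of them are rational.

All fibers of the projection to the $(z,t)$-plane are irreducible and reduced. So
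$\cl(X_0)$ is the Mordell--Weil group of the generic fiber. Over $\c(v,\sqrt t)$, this
fiber becomes the elliptic curve $y^2=x^3+v^2x^2+v^5$, and all its points are defined
over $\c(v)$. This is a rational elliptic surface with a fiber of type $II^*$, so its
Mordell--Weil group is zero. Hence $\cl(X_0)=0$ and $I=\z/2$.

Take $w_1=w_G$, and let $w_2$ consist of an odd number $c$ of negative cycles. Since
$r$ is at our disposal, we can prescribe the parities of their lengths. By
(\ref{comp.say}.1) and (\ref{signed.say}.1) we get
$$
K=G+G+(\z/2)^c\qtq{or, if $c\geq 3$,} K=G+G+\z/4+(\z/2)^{c-2}.
$$
By (\ref{comp.say}.2), the corresponding groups $A$ are
$$
G+(\z/2)^{(c+1)/2}\qtq{and} G+\z/4+(\z/2)^{(c-3)/2}.
$$
Together with (\ref{e8.say}), this proves (\ref{exmp.thm}.4).
\end{say}

\section{An exceptional case}

\begin{say}[The $(\z/4)^3$ case]
Let
$$
X=\bigl(y^2=x^3+x(z^7+t^7)+t^{11}\bigr),\qquad
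\operatorname{wt}(x,y,z,t)=(14,21,4,4).
$$
Omitting $t^{11}$ gives a weighted homogeneous $X_0$ of degree $42<43$. It has seven
singular orbits, all of type $A_1$, along $x=y=z^7+t^7=0$. The term $t^{11}$ has degree
$44$ and smooths them. So $X$ has an isolated canonical singularity, as in
(\ref{real.lem}). Here we compute $H_2(L)$ from the open book of $t$.

The surface $(t=0)$ is the singularity $E_{19}$. Its Milnor lattice $\Lambda$ has rank
$19$ and discriminant $\pm2$. Rescale $(x,y,z)$ by $(t^{7/2},t^{21/4},t)$. This shows
that the Milnor fiber is a smoothing of the affine surface
$$
V=\bigl(y^2=x^3+x(z^7+1)\bigr),
$$
which has seven nodes. Their vanishing cycles span a sublattice
$\Lambda_1\cong 7A_1$. It is primitive, since $\Lambda/\Lambda_1=H_2(V)$ is torsion
free.

Near each singular orbit, the equation of $X$ is $y^2=xu+t^{11}$, where
$u=x^2+z^7+t^7$. Thus $h=-1$ on $\Lambda_1$. On $H_2(V)$ the monodromy is induced by
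$(x,y,z)\mapsto(-x,\pm iy,z)$. The square of this map is $y\mapsto -y$, and the quotient
of $V$ by it is $\c^2$. Thus $h^2=-1$ on $H_2(V)$. It follows that
$$
(h+1)(h^2+1)=0\qtq{and}\det(1-h)=2^7\cdot 2^6.
$$
By (\ref{book.say}.1), $H_2(L)$ has order $2^{12}$ and is killed by $4$.

The map $h^2+1$ is twice the orthogonal projection to $\Lambda_1\otimes\q$. The
projection of $\Lambda^*$ is $\Lambda_1^*=\frac12\Lambda_1$. So $(h^2+1)\Lambda$ has
index $\leq 2$ in $\Lambda_1$. Let $\nu$ be the reduction of $1-h$ modulo $2$. Then
$\nu^2$ has rank $\geq 6$ and $\nu^3=0$, so $\nu$ has rank $\geq 12$.

Therefore $H_2(L)=A+A$ is generated by $19-12=7$ elements, and $A$ is generated by $3$
elements. As $A$ has order $2^6$ and is killed by $4$, we get $A=(\z/4)^3$. This
completes the proof of (\ref{exmp.thm}).\qed
\end{say}

\end{document}
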